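\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\phi}{\varphi}

\title{Fully Dynamic $2$-Approximate Vertex Cover and Fractional Matching in $O(1)$ Amortized Update Time against an Adaptive Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum vertex cover and maximum fractional matching in a graph that changes by edge insertions and deletions. Solomon [FOCS 2016] achieved approximation ratio $2$ in constant amortized update time against an oblivious adversary. Bhattacharya, Chakrabarty and Henzinger [IPCO 2017] removed the restriction on the adversary at the price of a large constant ratio. Later work lowered the ratio to $2+\epsilon$, with an update time that grows as $\epsilon$ shrinks.

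We show that ratio \emph{exactly} $2$ and constant update time can be achieved together against an adaptive adversary, even when the nodes have costs. Our Las Vegas algorithm explicitly maintains a $2$-approximate maximum fractional matching, and a $2$-approximation to the cost of a minimum vertex cover, in $O(1)$ expected amortized update time. It answers membership queries to a $2$-approximate vertex cover in $O(1)$ worst-case time. The approximation guarantees hold with certainty, and the adversary may see the entire state of the algorithm. For hyper-graphs of rank $f$ in which two nodes share at most $\lambda$ hyper-edges, we obtain ratio exactly $f$ with update time $(f\lambda)^{O(1)}$.
\end{abstract}

\section{Introduction}

A vertex cover of at most twice the minimum cost can be computed in linear time, together with a fractional matching that certifies this ratio. No smaller constant is achievable in polynomial time under the Unique Games Conjecture~\cite{KR08}, and a recent preprint~\cite{OAI26} establishes NP-hardness. The natural goal in the \emph{fully dynamic} setting, where edges are inserted and deleted over time, is therefore ratio $2$ with constant time per update.

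Whether this goal has been reached depends on the adversary. An \emph{oblivious} adversary fixes the updates in advance, while an \emph{adaptive} one reacts to the algorithm. Following Onak and Rubinfeld~\cite{OR10} and Baswana, Gupta and Sen~\cite{BGS11}, Solomon~\cite{Sol16} reached the goal for unit costs and an oblivious adversary by maintaining a maximal matching. His analysis needs the adversary to be ignorant of the matched edges.

Bhattacharya, Chakrabarty and Henzinger~\cite{BCH17}, and independently Gupta, Krishnaswamy, Kumar and Panigrahi~\cite{GKKP17}, obtained constant amortized update time against every adversary. Their algorithms are deterministic and have a large constant ratio. Earlier, Bhattacharya, Henzinger and Italiano~\cite{BHI15} had obtained ratio $2+\epsilon$ in $O(\log n/\epsilon^2)$ time. Bhattacharya and Kulkarni~\cite{BK19} improved this time to $O(1/\epsilon^2)$. To our knowledge, the published algorithms with ratio exactly $2$ against an adaptive adversary maintain a maximal matching and need polynomial update time. The best bounds are $O(\sqrt m)$, due to Neiman and Solomon~\cite{NS13}, and $n^{1/2+o(1)}$, due to Chuzhoy, Khanna and Song~\cite{CKS26}, who improved on~\cite{BBKS25}.

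We obtain ratio exactly $2$ in $O(1)$ expected amortized update time against an adaptive adversary. Nodes may have arbitrary integer costs that fit in a machine word. Randomness affects only the running time, and the adversary may inspect all past random choices. The fractional matching is stored explicitly, and so is a $(2+\frac1{16})$-approximate vertex cover. A $2$-approximate cover is available through membership queries, each taking $O(1)$ time. For unit costs it can also be listed in time linear in its size. Query access of this kind is familiar from implicit dynamic coloring~\cite{HNW20,CNR23}, and the worst-case algorithm of~\cite{BHNW21} likewise lists its cover only on request.

For hyper-graphs whose hyper-edges have at most $f$ nodes, the main theorem of~\cite{BCH17} gives ratio $O(f^3)$ in $O(f^2)$ amortized time. Ratio $(1+\epsilon)f$ was achieved in~\cite{AAGPS19,BHN19,BHNW21,BSZ23}. In particular, for unit costs Bukov, Solomon and Zhang~\cite{BSZ23} need $O(\epsilon^{-1}f\log f+\epsilon^{-3}f)$ time deterministically, and $O(\epsilon^{-2}f\log^* f+\epsilon^{-3}f)$ expected time against an adaptive adversary. With costs, both bounds acquire a term logarithmic in the cost ratio. Assadi and Solomon~\cite{AS21} achieve ratio $f$ in $O(f^2)$ time for unit costs and an oblivious adversary. Our algorithm achieves ratio $f$ in constant time against an adaptive adversary whenever $f$ is bounded and so is the number of hyper-edges through any two nodes.

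\subsection{Our Techniques}

We use a hierarchy of levels, as in~\cite{OR10,BHI15,BCH17}, in which edge weights decrease geometrically with the level. In the $(2+\epsilon)$-approximation algorithms, a node of the cover may leave an $\epsilon$ fraction of its capacity unused. We keep its unused capacity \emph{below the weight of a single edge at its level}. This is enough for ratio $2$. Indeed, suppose we discard redundant nodes of the cover in increasing order of level. Every surviving node then has an edge at its level whose other endpoint is outside the cover. The usual primal-dual argument does not charge that end of the edge, so it can pay for the unused capacity. Exploiting minimal covers is a classical idea in static approximation~\cite{Bar00}. We show that it suffices to perform $O(1)$ steps of this discarding process per query.

The difficulty lies in maintaining such precision. A node with $d$ edges at its level needs $\Theta(d)$ time to change level. The analysis in~\cite{BCH17} pays for this by ensuring that the weight of the node changes by a constant between two moves. Our nodes must react after $O(1)$ deletions.

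We therefore let the weight of an edge vary by a constant factor within its level, and we adjust weights by local search on a convex potential. The derivative of the potential gives each edge a \emph{price}. A node with too much unused capacity samples one of its edges and raises it if it is cheap. If nearly all its edges are expensive, then lowering any of them is profitable for the rest of the graph. In that case the node does the opposite of what it set out to do: it \emph{lowers} all those edges and then moves down. This gathers $\Theta(d)$ small amounts of unused capacity at one node. They are worth much less at the lower level, so the potential drops by $\Omega(d)$, which pays for the move. Local search on a convex potential goes back at least to Awerbuch and Leighton~\cite{AL93}. Measuring the potential of a node in the units of its level follows~\cite{BHI15,BK19}.

\paragraph{Remark.} The strongest statement one could hope for is a deterministic algorithm that explicitly maintains an $f$-approximate cover of every hyper-graph in $O(f)$ time. We fall short of this in three ways. Our time bound is randomized. The cover with the exact ratio is implicit. For $f>2$ we need bounded codegree, and the dependence on $f$ is a large polynomial. We have made no attempt to optimize constants.

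\section{Notations and Preliminaries}
\label{sec:prelim}

The input is a hyper-graph $\mathcal G=(V,E)$ on a fixed set of $n$ nodes, with $E=\emptyset$ at the start. At all times, each hyper-edge has between $2$ and $f$ nodes, and any two nodes lie together in at most $\lambda$ hyper-edges. Simple graphs are the case $f=2$, $\lambda=1$. From now on we say ``edge'' for ``hyper-edge''. Note that every degree is at most $\lambda n$.

Each node $v$ has an integer cost $c_v\in[1,c_{\max}]$, and $\OPT$ is the minimum cost of a vertex cover. Given weights $w(e)\ge0$, we write
\[
W_v=\sum_{e\ni v}w(e),\qquad s_v=c_v-W_v,\qquad |w|=\sum_{e\in E}w(e).
\]
We call $s_v$ the \emph{slack} of $v$. The weights form a \emph{fractional matching} if all slacks are nonnegative. By weak duality, every fractional matching has value at most $\OPT$. Hence, if a cover has cost at most $f|w|$, then both this cover and $w$ are $f$-approximate.

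We work on a word RAM with words of $\Omega(\log(n\lambda c_{\max}))$ bits that can draw a uniform integer from a given range in constant time. A deleted edge is specified by a pointer to its record.

\begin{theorem}
\label{th:main}
There is a Las Vegas algorithm with the following guarantees, which hold with certainty after every update.
\begin{enumerate}
\item It stores a fractional matching $w$ and its value, and $|w|\le\OPT\le f|w|$.
\item It answers queries ``is $v$ in the cover?'' deterministically in $O(f)$ worst-case time. All answers given between two consecutive updates agree with a single vertex cover of cost at most $f|w|$. (This cover may depend on the sequence of queries.)
\item It stores a vertex cover $C$ of cost at most $(f+\frac1{16})|w|$, which contains the cover of item~2.
\end{enumerate}
After $O(n+\log(\lambda c_{\max}))$ preprocessing time, it handles $T$ updates in expected time $(f\lambda)^{O(1)}\cdot T$. For every $\delta\in(0,\frac12]$, the time is at most $(f\lambda)^{O(1)}\cdot(T+n\log(1/\delta))$ with probability at least $1-\delta$. These bounds hold even if each update depends on all earlier random choices.
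\end{theorem}

Querying all nodes of $C$ lists an $f$-approximate cover in $O(f|C|)$ time. For graphs with unit costs this is $O(\OPT)$.

Let $g$ be the smallest power of two with $g\ge 64f\lambda$. We fix the parameters
\begin{equation}
\label{eq:par}
\beta=A=g^2,\qquad B=g^3,\qquad a=g^4,\qquad b=g^6,\qquad \eta=g^{-6}.
\end{equation}
Every edge $e$ has an integer \emph{level} $\ell(e)$, which may be negative. The level of a node is $\ell(v)=\min_{e\ni v}\ell(e)$, and it is $\infty$ if $v$ is isolated. Let $E_{v,j}$ be the set of edges at level $j$ that contain $v$. The edges in $E_{v,\ell(v)}$ are the \emph{own edges} of $v$. Every non-isolated node has an own edge.

A \emph{unit} at level $j$ is the amount $\beta^{-j}$. Measured in units, the weight of an edge and the slack of a non-isolated node are
\[
m(e)=\beta^{\ell(e)}w(e),\qquad x_v=\beta^{\ell(v)}s_v .
\]
We call $m(e)$ the \emph{size} of $e$. Since $\ell(v)\le\ell(e)$ for $v\in e$, changing $m(e)$ by one changes $x_v$ by at most one. Moving an edge to another level leaves its weight unchanged and rescales its size.

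We maintain a set $C$ of non-isolated nodes. A \emph{witness} of $e$ is a node $v\in e\cap C$ with $\ell(v)=\ell(e)$. The following invariant holds after every step, including the intermediate steps of an update.

\begin{invariant}
\label{inv}
(a) Every node has $s_v\ge0$, and every edge has $1\le m(e)\le g^7$.
(b) Every edge has a witness.
(c) Every non-isolated node $v\notin C$ has $x_v>B$.
\end{invariant}

\paragraph{States of nodes and edges.} The algorithm repairs three kinds of defects.

\begin{definition}
A non-isolated node $v$ is {\sc Up-Dirty} if $x_v<1$. It is {\sc Down-Dirty} if $v\in C$ and $x_v\ge 2B$. An edge $e$ is {\sc Thin} if $m(e)<a/2$. The state is \emph{clean} if Invariant~\ref{inv} holds and there is no such node or edge.
\end{definition}

In a clean state we have $s_v<2B\beta^{-\ell(v)}$ for $v\in C$, and $w(e)\ge (a/2)\beta^{-\ell(e)}$ for $e\in E$. Therefore
\begin{equation}
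\label{eq:slack}
s_v\le (4/g)\cdot w(e)\qquad\text{for all } v\in C \text{ and all } e\in E \text{ with } \ell(e)\le\ell(v).
\end{equation}
Here $e$ need not contain $v$. In Section~\ref{sec:query} we deduce the approximation guarantee from this inequality.

\begin{theorem}
\label{th:approx}
Items 1--3 of Theorem~\ref{th:main} hold in every clean state.
\end{theorem}

\paragraph{Data Structures.} We store all weights, slacks and levels, the value $|w|$, and lists of the {\sc Up-Dirty} nodes, {\sc Down-Dirty} nodes and {\sc Thin} edges. Each nonempty set $E_{v,j}$ is kept in a resizable array, which allows uniform sampling. Its edges of size greater than $a-B/2$ are also kept in a linked list.

Each node has a table of these sets indexed by level, and a bit mask of the levels at which they are nonempty. The mask determines $\ell(v)$. It also marks the valid table entries, so the table needs no initialization. Finally, for each level we keep an array of the nodes of $C$ at that level and a list of the other nodes at that level, with bit masks marking the nonempty ones. Using back pointers, an item can be inserted into or removed from any of these collections in $O(1)$ amortized time.

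\section{The algorithm: Restoring a clean state after an update}
\label{sec:algo}

Initially $C=\emptyset$ and the state is clean. A \emph{step} is an insertion, a deletion, or a call to one of the three subroutines below. At the end of every step we apply two rules, in this order, to the nodes that the step affected.
\begin{itemize}
\item[(R1)] A node whose level has increased leaves $C$, if it was in $C$.
\item[(R2)] A non-isolated node $v$ with $x_v\le B$ joins $C$, if it is not in $C$.
\end{itemize}
Rule (R2) guarantees Invariant~\ref{inv}(c), so we will only have to verify (a) and (b).

\paragraph{Insertion of an edge $e$.} For $v\in e\cap C$, let $j_v=\ell(v)$. For $v\in e\setminus C$, let $j_v$ be the smallest integer with $\beta^{j_v}s_v\ge B$. This is well defined, since $s_v>0$ for $v\notin C$. Choose $u\in e$ with $j_u$ maximum. Insert $e$ at level $j_u$ with size $1$, and add $u$ to $C$.

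\paragraph{Deletion of an edge $e$.} Remove $e$ and update the slacks and levels of its endpoints.

\medskip
After either operation we run the loop in Figure~\ref{fig:loop}.

\begin{figure}[h]
\centerline{\framebox{\begin{minipage}{5in}
\begin{tabbing}
1.\quad \= {\sc While} the state is not clean:\\
2.\> \qquad \= {\sc If} some node $v$ is {\sc Up-Dirty}, call FIX-UP$(v)$.\\
3.\>\> {\sc Else if} some edge $e$ is {\sc Thin}, call FIX-THIN$(e)$.\\
4.\>\> {\sc Else} take a {\sc Down-Dirty} node $v$ and call FIX-DOWN$(v)$.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:loop} The repair loop.}
\end{figure}

\paragraph{FIX-UP$(v)$:} If some own edge of $v$ has size greater than $a-B/2$, decrease the size of one such edge by $1$. Otherwise move all own edges of $v$ up by one level. We call the latter an {\sc Up-Jump}.

\paragraph{FIX-THIN$(e)$:} Increase the size of $e$ by $1$.

\medskip
The third subroutine uses prices. Write $z_+=\max(z,0)$, and for $x,m\ge0$ define
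\begin{align*}
h_{\rm out}(x)&=\tfrac12(B-x)_+^2, &
h_{\rm in}(x)&=h_{\rm out}(x)+\int_0^x\min\{A,(z-B)_+\}\,dz,\\
\phi(m)&=\tfrac12(a-m)_+^2+\tfrac1{2a}(m-b)_+^2 .
\end{align*}
Let $h_v=h_{\rm in}$ if $v\in C$, and $h_v=h_{\rm out}$ otherwise. The \emph{price} of an own edge $e$ of $v$ is
\begin{equation}
\label{eq:price}
\pi_v(e)=\phi'(m(e))-\sum_{u\in e\setminus\{v\}}\beta^{\ell(u)-\ell(e)}\,h_u'(x_u).
\end{equation}
Prices are not stored. Each one is computed in $O(f)$ time when needed. An own edge $e$ of $v$ is \emph{cheap} if $\pi_v(e)\le A/2$, and \emph{expensive} otherwise. It is \emph{private} if $v$ is its only witness. These terms always refer to the state at the start of the call.

\paragraph{FIX-DOWN$(v)$:} Let $d$ be the number of own edges of $v$. Pick one of them uniformly at random. If it is cheap, increase its size by $1$ and return. We call this a {\sc Push}. If it is expensive, then with probability $1/d$ compute the prices of all $d$ own edges. If this computation takes place and finds at most $\eta d$ cheap edges, perform the following {\sc Down-Jump}.
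\begin{enumerate}
\item Decrease the size of every expensive own edge of $v$ by $g$.
\item Move every private own edge of $v$ down by one level. If there is none, remove $v$ from $C$.
\end{enumerate}
In all other cases the call changes nothing.

\section{Analysis of the algorithm}
\label{sec:analysis}

Fix the number $T$ of updates. The \emph{work} of a subroutine call is the number of edges it prices or changes. Thus an {\sc Up-Jump} has work equal to the number of edges moved, a call to FIX-DOWN that prices all $d$ own edges has work $d$, and every other call has work $1$. Our potential function is
\[
\Phi=\sum_{e\in E}\phi(m(e))+\sum_{v\text{ non-isolated}}h_v(x_v).
\]
It is nonnegative, and initially it is zero. The next four lemmas are proved in Sections~\ref{sec:update}--\ref{sec:time}.

\begin{lemma}
\label{lm:update}
An insertion or deletion performed in a clean state preserves Invariant~\ref{inv} and increases $\Phi$ by at most $g^{10}$.
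\end{lemma}

\begin{lemma}
\label{lm:up}
A call to FIX-UP or FIX-THIN preserves Invariant~\ref{inv} and decreases $\Phi$ by at least its work.
\end{lemma}

\begin{lemma}
\label{lm:down}
A call to FIX-DOWN preserves Invariant~\ref{inv}. A {\sc Push} decreases $\Phi$ by at least $1$. A {\sc Down-Jump} of a node with $d$ own edges decreases $\Phi$ by at least $d$.
\end{lemma}

\begin{lemma}
\label{lm:time}
Preprocessing takes $O(n+\log(\lambda c_{\max}))$ time. If the total work is $Z$, then the $T$ updates take $O(f\cdot(T+Z))$ time.
\end{lemma}

The first three lemmas bound the work as follows.

\begin{lemma}
\label{lm:work}
The total work is $O(g^{16}T)$ in expectation. With probability at least $1-\delta$, it is $O(g^{16}T+g^6\lambda n\ln(2/\delta))$.
\end{lemma}

\begin{proof}
No subroutine call increases $\Phi$. So, on every execution, all calls together decrease $\Phi$ by at most $g^{10}T$. In particular, FIX-UP and FIX-THIN do at most $g^{10}T$ work.

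Let $N$ be the number of calls to FIX-DOWN, and let $Z_i$ be the work of the $i$-th call. Let $D_i$ be $1$ if this call makes a {\sc Push}, $d$ if it makes a {\sc Down-Jump}, and $0$ otherwise. Then $\sum_iD_i\le g^{10}T$. Condition on everything that precedes the $i$-th call. We claim that
\begin{equation}
\label{eq:trial}
\mathbb E[Z_i]\le2\qquad\text{and}\qquad \mathbb E[D_i]\ge\eta .
\end{equation}
The first bound holds because all $d$ edges are priced with probability at most $1/d$. For the second, if more than $\eta d$ own edges are cheap, then a {\sc Push} has probability greater than $\eta$. Otherwise a {\sc Down-Jump} has probability at least $(1-\eta)/d$, and $\mathbb E[D_i]\ge1-\eta\ge\eta$. This argument uses only the fresh random choices of the call, so it is valid for every adversary.

Multiplying \eqref{eq:trial} by the indicator of $N\ge i$ and summing over $i$ gives $\eta\,\mathbb E[N]\le g^{10}T$ and $\mathbb E[\sum_iZ_i]\le2\,\mathbb E[N]\le2g^{16}T$.

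For the tail bound, put $\Delta=\lambda n$, so that $D_i,Z_i\in[0,\Delta]$. For $y\in[0,1]$ we have $e^{-y}\le1-y/2$ and $e^y\le1+2y$. By \eqref{eq:trial}, the sequences
\[
\exp\Big(\sum_{i\le \min(k,N)}\frac{\eta/2-D_i}{\Delta}\Big)
\qquad\text{and}\qquad
\exp\Big(\sum_{i\le \min(k,N)}\frac{Z_i-4}{\Delta}\Big),\qquad k=0,1,\dots,
\]
are therefore nonnegative supermartingales starting at $1$. By the maximal inequality, each of them ever exceeds $2/\delta$ with probability at most $\delta/2$. If neither does, then $N\le(2/\eta)(g^{10}T+\Delta\ln(2/\delta))$ and $\sum_iZ_i\le4N+\Delta\ln(2/\delta)$.
\end{proof}

In particular, the repair loop terminates with probability one, and it ends in a clean state. Since $g=O(f\lambda)$, Theorem~\ref{th:main} follows from Theorem~\ref{th:approx} and Lemmas~\ref{lm:time} and~\ref{lm:work}.

\subsection{Basic properties of the potential}

The following facts are immediate from the definitions.
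\begin{itemize}
\item[(P1)] The functions $h_{\rm in}$, $h_{\rm out}$ and $\phi$ have $1$-Lipschitz derivatives. The derivatives of $h_{\rm in}$ and $h_{\rm out}$ lie in $[-B,A]$.
\item[(P2)] The function $h_{\rm out}$ is nonincreasing, is at most $B^2/2$, and vanishes on $[B,\infty)$. We have $h_{\rm out}\le h_{\rm in}$, with equality on $[0,B]$. Hence rule (R2) never changes $\Phi$.
\item[(P3)] We have $A(x-A-B)\le h_{\rm in}(x)\le B^2/2+Ax$, and $h_{\rm in}'(x)=A$ for $x\ge A+B$.
\item[(P4)] The function $\phi$ is nonincreasing and at most $a^2/2$ on $[0,b]$, and it vanishes on $[a,b]$.
\end{itemize}

\begin{claim}
\label{cl:rise}
If a step increases the level of a node and does not decrease its slack, then the node's term in $\Phi$ does not increase.
\end{claim}

\begin{proof}
If the node becomes isolated, its term disappears. Otherwise $x_v$ grows from some $x$ to some $x'\ge x$. By (R1) and (P2), the new term is $h_{\rm out}(x')\le h_{\rm out}(x)\le h_{\rm in}(x)$.
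\end{proof}

The next claim explains the prices. It is also the reason for our assumption on codegrees.

\begin{claim}
\label{cl:price}
Let $F$ be a set of own edges of $v$, and let $z$ be a real number. Add $z$ to the size of every edge in $F$, keeping all levels and the set $C$ fixed, and suppose that sizes and slacks remain nonnegative. Then $\Phi-h_v(x_v)$ increases by at most
\[
\sum_{e\in F}\Big(z\,\pi_v(e)+\frac{gz^2}{128}\Big).
\]
\end{claim}

\begin{proof}
A node $u\ne v$ lies in some number $k_u\le\lambda$ of the edges of $F$, and $\sum_{u\neq v}k_u\le(f-1)|F|$. If $k_u>0$, then $\ell(u)\le\ell(v)$ and $x_u$ changes by $-k_uz\beta^{\ell(u)-\ell(v)}$. Expand each term of $\Phi-h_v(x_v)$ to first order. By \eqref{eq:price}, the linear parts add up to $z\sum_{e\in F}\pi_v(e)$. By (P1), the remainders add up to at most
\[
\frac{z^2}2\Big(|F|+\sum_{u\neq v}k_u^2\Big)\le\frac{z^2}{2}f\lambda|F|\le\frac{gz^2}{128}|F|.\qedhere
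\]
\end{proof}

\subsection{Proof of Lemma~\ref{lm:update}}
\label{sec:update}

\paragraph{Deletion.} Slacks only grow. A witness of a remaining edge keeps its level, so it stays in $C$. Hence the invariant is preserved. Claim~\ref{cl:rise} handles the endpoints whose level increases. For every other endpoint, $x_v$ grows by at most $g^7$, so by (P1) its term grows by at most $Ag^7=g^9$. The total increase is at most $fg^9\le g^{10}$.

\paragraph{Insertion.} Let $j=j_u$ be the level of the new edge $e$. Before the insertion, every $v\in e$ satisfies $j_v\le\ell(v)$. For $v\notin C$ this follows from Invariant~\ref{inv}(c). The new level of $v$ is $\min(\ell(v),j)$. So $u$ ends at level $j$ and is a witness of $e$. Every node that was already in $C$ keeps its level, and all old witnesses survive.

Every $v\in e$ had slack at least $\beta^{-j_v}\ge\beta^{-j}$. For $v\in C$ this holds because $v$ was not {\sc Up-Dirty}, and for $v\notin C$ it holds by the choice of $j_v$. So the slacks remain nonnegative.

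The term of $e$ is at most $a^2/2$. The term of an endpoint that was in $C$ grows by at most $B$. If $u$ was not in $C$, then the minimality of $j_u$ gives $x_u<\beta B$, so by (P3) its new term is at most $B^2/2+A\beta B$. The new term of every other endpoint is at most $B^2/2$, by (P2). The total increase is at most $g^8/2+fg^6/2+g^7\le g^{10}$. \qed

\subsection{Proof of Lemma~\ref{lm:up}}

\paragraph{Case 1: FIX-UP$(v)$ decreases a size.} Levels do not change, slacks grow, and the new size exceeds $a-B/2-1\ge1$. So the invariant is preserved. Since $x_v$ grows by one and stays below $2$, the term of $v$ drops by at least $B-2$. The term of the edge grows by at most $B/2+1$, and the term of each other endpoint grows by at most $A$. Thus $\Phi$ drops by at least $B/2-3-fA\ge1$.

\paragraph{Case 2: FIX-UP$(v)$ makes an {\sc Up-Jump}.} Each own edge of size $m\in[1,a-B/2]$ gets size $\beta m\in[m+1,b]$. By (P4), its term drops by at least $\phi(m)-\phi(m+1)\ge B/2-1\ge1$. No slack changes and no level decreases, so by Claim~\ref{cl:rise} no node term grows.

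The node $v$ moves up by exactly one level, and afterwards $x_v<\beta\le B$. So (R2) puts $v$ back into $C$, and $v$ is a witness of all the moved edges. A witness of any other edge keeps its level and stays in $C$.

\paragraph{Case 3: FIX-THIN$(e)$.} No node is {\sc Up-Dirty}, so the slacks remain nonnegative and the invariant is preserved. The term of $e$ drops by at least $a/2-1$, and the term of each endpoint grows by at most $B$. Thus $\Phi$ drops by at least $a/2-1-fB\ge1$. \qed

\subsection{Proof of Lemma~\ref{lm:down}}

Let $j=\ell(v)$ and $x=x_v\ge2B$ at the start of the call. At this time no node is {\sc Up-Dirty} and no edge is {\sc Thin}.

\paragraph{Case 1: a {\sc Push} on an edge $e$.} The slacks remain nonnegative and levels do not change. Since $e$ is cheap, \eqref{eq:price} and (P1) give $\phi'(m(e))\le A/2+(f-1)A\le fA$. So the new size is at most $b+afA+1\le g^7$, and the invariant is preserved. Since $x-1\ge A+B$, the term of $v$ drops by exactly $A$. By Claim~\ref{cl:price}, the other terms grow by at most $A/2+g/128$ in total. Thus $\Phi$ drops by at least $1$.

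\paragraph{Case 2: a {\sc Down-Jump}.} Slacks only grow. No size grows, and every changed size remains at least $(a/2-g)/\beta\ge1$. This gives Invariant~\ref{inv}(a). By the definition of a private edge,
\begin{equation}
\label{eq:private}
\text{every endpoint $u\ne v$ of a private edge has $u\notin C$ or $\ell(u)\le j-1$.}
\end{equation}
So every node of $C\setminus\{v\}$ keeps its level, and every edge that had a witness other than $v$ still has one. The remaining edges are the private ones. If there are any, then $v$ stays in $C$, moves to level $j-1$, and remains their witness. This gives Invariant~\ref{inv}(b).

We bound the change in $\Phi$ in three parts.

\begin{claim}
\label{cl:shed}
The first stage of the {\sc Down-Jump} decreases $\Phi-h_v(x_v)$ by at least $g^3d/3$.
\end{claim}

\begin{proof}
At least $(1-\eta)d$ own edges are expensive. By Claim~\ref{cl:price} with $z=-g$, the decrease is at least $(1-\eta)d\,(gA/2-g^3/128)\ge g^3d/3$.
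\end{proof}

\begin{claim}
\label{cl:own}
Over the whole {\sc Down-Jump}, the term of $v$ grows by at most $gd+B^2/2$. If there is no private edge, it does not grow.
\end{claim}

\begin{proof}
If there is no private edge, then $v$ leaves $C$ with $x_v\ge2B$, and its new term is zero. Otherwise the new value of $x_v$ is at most $(x+gd)/\beta$. By (P3) and $A=\beta$, the new term is at most $B^2/2+x+gd$. The old term was at least $A(x-A-B)\ge Ax/4\ge x$.
\end{proof}

\begin{claim}
\label{cl:move}
Let $p$ be the number of private edges. The second stage increases $\Phi-h_v(x_v)$ by at most $g^2d-pB^2/2$.
\end{claim}

\begin{proof}
Slacks do not change in this stage. So the term of a node $u\ne v$ changes only if its level does. By \eqref{eq:private}, such a node is an endpoint of a private edge and was not in $C$. By (P2), its new term is at most $B^2/2$. We charge $fB^2/2\le g^7/128$ to each private edge. These charges cover all such nodes and leave $pB^2/2$ over. It remains to show that the charges and the changes in the edge terms add up to at most $g^2d$.

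Let $e$ be an expensive private edge, of size $m$ at the start of the call. At that time an endpoint $u\notin C$ has $h_u'(x_u)=0$, by Invariant~\ref{inv}(c). An endpoint with $\ell(u)\le j-1$ contributes at most $B/\beta=g$ to the price. By \eqref{eq:price} and \eqref{eq:private},
\[
\phi'(m)>A/2-fg\ge g^2/3 .
\]
Hence $m-b\ge g^6/3$. After the first stage the size is $m-g\ge b+g^6/4$, so the term of $e$ is at least $(g^6/4)^2/(2a)=g^8/32$. After the second stage the size is $(m-g)/\beta\in[a,g^5]$, so the term of $e$ is zero. This drop exceeds the charge to $e$.

Now let $e$ be a cheap private edge. Its new size is at most $g^5\le b$, so its new term is at most $a^2/2=g^8/2$. Together with its charge, it contributes at most $g^8$. There are at most $\eta d$ such edges, and they contribute at most $\eta dg^8=g^2d$ in total.
\end{proof}

By Claims~\ref{cl:shed}, \ref{cl:own} and~\ref{cl:move}, the {\sc Down-Jump} decreases $\Phi$ by at least $(g^3/3-g-g^2)\,d\ge d$. \qed

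\subsection{Proof of Lemma~\ref{lm:time}}
\label{sec:time}

We first bound the levels. Every edge has $\beta^{-\ell(e)}\le w(e)\le c_{\max}$, so $\ell(e)\ge-\log_\beta c_{\max}$. Put $L=1+\lceil\log_\beta(1+\lambda ng^7)\rceil$. If a node $v$ makes an {\sc Up-Jump} from level $j$, then
\[
1\le c_v=s_v+W_v<(1+\lambda ng^7)\beta^{-j},
\]
and so $j+1\le L$. At an insertion, a non-isolated endpoint has $j_v\le\ell(v)$, and an isolated one has $j_v\le2\le L$. By induction, no edge ever has level above $L$.

It follows that there are $O(\log(n\lambda c_{\max}))$ possible levels, which gives the preprocessing time. It also follows that all weights are integer multiples of $\beta^{-L}$. So every weight, price and bit mask fits exactly in $O(1)$ words. The lowest and highest set bits of a word can be found in constant time~\cite{FW93}. Since $\beta$ is a power of two, this lets us compute $\ell(v)$ and $j_v$ in constant time.

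Pricing, inserting, deleting, resizing or moving an edge involves only that edge and its endpoints. It therefore takes $O(f)$ amortized time, including the rules (R1) and (R2) and the upkeep of all lists. FIX-UP chooses between its two cases in constant time, using the list of own edges of size greater than $a-B/2$. The lemma follows. \qed

\section{Answering queries: Proof of Theorem~\ref{th:approx}}
\label{sec:query}

Fix a clean state. By Invariant~\ref{inv}, the weights form a fractional matching and $C$ is a vertex cover. Applying \eqref{eq:slack} to an own edge of $v\in C$ gives $c_v\le(1+4/g)W_v$. Since $\sum_vW_v\le f|w|$, the cost of $C$ is at most $(f+4f/g)|w|\le(f+\frac1{16})|w|$.

\paragraph{The query procedure.} Between two updates, each node is \emph{undecided}, \emph{kept} or \emph{dropped}. At first the nodes of $C$ are undecided and all other nodes are dropped. A node that is kept or dropped stays so until the next update. A process that we call the \emph{scan} goes through the levels in increasing order. At level $j$ it repeatedly applies the first applicable rule below.
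\begin{itemize}
\item[(S1)] If there is an unvisited pair $(u,e)$ with $u$ dropped and $e\in E_{u,j}$, \emph{visit} it. If exactly one endpoint of $e$ is not dropped, and that endpoint is undecided, keep that endpoint.
\item[(S2)] If there is an undecided node at level $j$, drop it.
\item[(S3)] Go to the next level that has an unvisited pair as in (S1) or an undecided node. If there is no such level, the scan is finished.
\end{itemize}
To answer a query about $v$, resume the scan until it has visited one more pair or has finished. If $v$ is still undecided, keep it. Answer ``yes'' if and only if $v$ is kept.

For the analysis, imagine running the scan to its end after the last query, and let $S\subseteq C$ be the set of kept nodes. Every other node is dropped, and all answers agree with $S$.

\begin{claim}
\label{cl:cover}
The set $S$ is a vertex cover.
\end{claim}

\begin{proof}
Suppose that all endpoints of an edge $e$ are dropped. Since $e$ meets $C$, the last of them, say $v$, is dropped by (S2) while the scan is at level $j=\ell(v)\le\ell(e)$. Nodes of $C$ above level $j$ have not been dropped by then. As $e$ has a witness, it follows that $\ell(e)=j$.

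Let $u$ be a node of $e\setminus\{v\}$ that was dropped last. Rule (S1) has priority over (S2), so the pair $(u,e)$ was visited before $v$ was dropped. At that visit, $v$ was the only endpoint of $e$ that was not dropped. Hence $v$ was kept, which is a contradiction.
\end{proof}

\begin{claim}
\label{cl:cost}
The cost of $S$ is at most $f|w|$.
\end{claim}

\begin{proof}
We assign a visited pair to each $v\in S$. If $v$ was kept by (S1), we use the pair visited at that moment. If $v$ was kept at the end of a query, then the scan had not finished, and we use the pair visited during that query. Each pair is used at most twice.

Let $(u,e)$ be the pair assigned to $v$. The node $v$ was undecided while the scan was at level $\ell(e)$, so $\ell(e)\le\ell(v)$. By \eqref{eq:slack}, we have $s_v\le w(e)/2$. Every visited pair $(u,e)$ has $u\in e$ and $u\notin S$. Therefore $\sum_{v\in S}s_v\le\sum_{u\notin S}W_u$, and
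\[
\sum_{v\in S}c_v=\sum_{v\in S}(W_v+s_v)\le\sum_{v\in V}W_v\le f|w|.\qedhere
\]
\end{proof}

Claims~\ref{cl:cover} and~\ref{cl:cost} apply in particular to the empty sequence of queries. Hence $\OPT\le f|w|$ holds whether or not the scan is ever executed.

\begin{claim}
A query can be answered in $O(f)$ worst-case time.
\end{claim}

\begin{proof}
At level $j$, the scan takes dropped nodes from two sources: the stored list of nodes outside $C$ at level $j$, and a temporary queue for level $j$. A node dropped by (S2) enters the queue of the current level. When all of $E_{u,j}$ has been visited, we append $u$ to the queue of the next level at which it has an edge, if there is one. We read that level from the bit mask of $u$. In this way the pairs for (S1) are enumerated in constant time each.

When a node of $C$ is decided, we swap it into a growing prefix of the array of its level. So an undecided node of a given level can be found in constant time. A temporary bit mask records the levels that still have a pending dropped node or an undecided node, and it implements (S3) in constant time. This mask is initialized from the stored masks at the first query after an update. All other temporary data carry time stamps, so nothing has to be erased.

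A node dropped by (S2) has an own edge, so every application of (S2) is followed by a visit. Hence a query applies each of the three rules at most once. A visit takes $O(f)$ time, and everything else takes constant time.
\end{proof}

This completes the proof of Theorem~\ref{th:approx}, and with it the proof of Theorem~\ref{th:main}.

\end{document}
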